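\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Vc}{\mathcal V}
\newcommand{\mk}{\mathfrak m}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{FCR Algebras of Gelfand--Kirillov Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
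\maketitle

\begin{abstract}
An algebra is FCR if its finite-dimensional representations are completely reducible and separate its elements. It has been conjectured that no such algebra has Gelfand--Kirillov dimension $2$. Over every algebraically closed field, we construct Noetherian FCR domains of Gelfand--Kirillov dimension $2$, and we find all their ideals and finite-dimensional representations. They are not finitely generated. Over every field, we also construct finitely generated prime FCR algebras, which are not Noetherian, of any real Gelfand--Kirillov dimension $d\geq 2$.
\end{abstract}

\section*{Introduction}

All algebras in this paper are associative with unit, over a field $k$. \emph{Affine} means finitely generated as an algebra, \emph{Noetherian} means left and right Noetherian, and $\GK$ is the Gelfand--Kirillov dimension \cite{KL}.

Following Kraft and Small \cite{KS}, an algebra $A$ is called \emph{FCR} if:
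\begin{enumerate}\itemsep=0pt
\item all finite-dimensional $A$-modules are semisimple;
\item each non-zero element of $A$ acts non-trivially on some finite-dimensional module.
\end{enumerate}
The model is the enveloping algebra of a complex semisimple Lie algebra, where the first property is due to Weyl and the second to Harish-Chandra. Kraft and Small obtained further examples as algebras of invariants, and the general theory was developed in \cite{KSW}. Rings of invariant differential operators give another family \cite{MV,MR}.

How small can an infinite-dimensional FCR algebra be? The question needs a finiteness condition, since the algebra $k\oplus\bigoplus_n M_n(k)$ is FCR of GK dimension $0$. The enveloping algebra of $\mathfrak{sl}(2)$ has GK dimension $3$, and Musson and Rueda \cite[\S 8]{MR} gave Noetherian FCR algebras of each integer GK dimension $\geq 3$. In the same place they record a conjecture from the earlier literature: \emph{there is no FCR algebra of GK dimension $2$}.

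We show here that the conjecture fails for Noetherian domains, and that it fails for affine prime algebras. Moreover $2$ is the true minimum for Noetherian algebras over an algebraically closed field, and for affine algebras over any field. Our Noetherian examples are not affine, and our affine examples are not Noetherian. Kraft and Small mostly work under both hypotheses at once, and we do not decide the conjecture in that narrower class.

We now state the results. In Section~\ref{s1}, we introduce a twisted group algebra $B$ of an abelian group which has rank two but is not finitely generated. It is a union of quantum tori at roots of unity. It is also a crossed product of the coordinate ring of $T=(k^\times)^2$ by an infinite group $G$ of translations of finite order. In Section~\ref{s2}, we find infinitely many $G$-orbits whose union meets each curve of $T$ in a finite set. In Sections~\ref{s3} and~\ref{s4}, we select a finite part of each of these orbits and study the subalgebra of $B$ that preserves all the selected parts. This gives:

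\medskip
\noindent{\bf Theorem 1.} {\it Assume that $k$ is algebraically closed. Let $\ell\neq\chr k$ be a prime, and let $n_1,n_2,\dots$ be positive integers such that each power of $\ell$ divides all but finitely many $n_i$. There is an algebra $A$ with the following properties.
\begin{enumerate}\itemsep=0pt
\item[$1.$] $A$ is a Noetherian domain and $\GK A=2$.
\item[$2.$] $A$ is FCR. Up to isomorphism, its finite-dimensional simple modules form a sequence $L_1,L_2,\dots$ with $\dim L_i=n_i$.
\item[$3.$] $A$ is primitive, and its non-zero ideals are the finite intersections of the ideals $\Ann L_i$.
\end{enumerate}}

The algebra $A$ is an infinite intersection of idealizers. Such intersections were used by Stafford and Warfield \cite{SW} to produce hereditary orders with infinitely many idempotent ideals. We work on a surface, outside the hereditary setting, and the Noetherian property comes instead from critical density. This notion is due to Artin, Small and Zhang \cite{ASZ}, and its use for the idealizer of one point is due to Rogalski \cite{Ro}. Their groups are infinite cyclic. Our group is locally finite, and this is what lets us treat infinitely many orbits at the same time.

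Sections~\ref{s5} and~\ref{s6} are independent of the previous ones. There we attach an affine algebra $\Ac_w$ to an infinite word $w$, by joining finite segments of $w$ along trees. Without the joins, one would have a close relative of the subshift algebras of Nekrashevych \cite{Ne}, which are simple and have no non-zero finite-dimensional modules. The joins make $\Ac_w$ prime, and they add only a quadratic term to its growth. Varying $w$, we get:

\medskip
\noindent{\bf Theorem 2.} {\it Let $k$ be any field and let $2\leq d\leq\infty$. There is an affine prime FCR algebra over $k$ of GK dimension $d$. For $d=2$, it can be chosen with quadratic growth.}
\medskip

The nearest earlier examples were built for other purposes. Bell and Smoktunowicz \cite{BS} found a prime monomial algebra of GK dimension $2$ with simple modules of unbounded finite dimension. Being graded and infinite-dimensional, it is not FCR. Bartholdi \cite{Ba} proved that the tree enveloping algebra of the Grigorchuk group is prime of quadratic growth. We point out in Remark~\ref{grig} that it is FCR when $\chr k\neq2$, which gives a second proof of the case $d=2$ over such fields.

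Together with the lower bound, the two constructions yield:

\medskip
\noindent{\bf Theorem 3.} {\it
\begin{enumerate}\itemsep=0pt
\item[$1.$] Over any field, the set of GK dimensions of infinite-dimensional affine FCR algebras is $[2,\infty]$.
\item[$2.$] Over an algebraically closed field, the least GK dimension of an infinite-dimensional Noetherian FCR algebra is $2$.
\end{enumerate}}

The lower bound follows from known theorems on algebras of GK dimension one. The deduction is written out in the Appendix.

\section{A quantum torus of rank two}\label{s1}

In Sections~\ref{s1}--\ref{s4}, the field $k$ is algebraically closed and $\ell\neq\chr k$ is a prime. We write $\mu$ for the group of roots of unity of $\ell$-power order in $k$.

\subsection{Crossed products}

Let $T=(k^\times)^2$, with coordinate ring $R=k[x^{\pm1},y^{\pm1}]$. A \emph{curve} is an irreducible closed subset of $T$ of dimension one. For a finite set $Z\subset T$, let $I(Z)\subset R$ be the ideal of functions vanishing on $Z$, and put $\mk_z=I(\{z\})$. The group $T$ acts on $R$ by $(g\cdot r)(z)=r(g^{-1}z)$, so that $g\cdot I(Z)=I(gZ)$.

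Let $G$ be a subgroup of $T$. A \emph{crossed product} of $R$ by $G$ is a $G$-graded algebra
\[
B=\bigoplus_{g\in G}Ru_g,\qquad u_1=1,\qquad u_g\,r=(g\cdot r)\,u_g\quad(r\in R),
\]
in which all $u_g$ are invertible. Note that $u_{g^{-1}}$ and $u_g^{-1}$ differ by a unit of $R$. For a subgroup $H\subset G$, we set $B_H=\bigoplus_{h\in H}Ru_h$.

\subsection{The algebra $B$}

Fix an $\ell$-adic integer $\alpha\notin\QQ$ and integers $\alpha_m\equiv\alpha \pmod{\ell^m}$. The lattices
\[
M_m=\ZZ^2+\ZZ\,\ell^{-m}(1,\alpha_m)\subset\ZZ[1/\ell]^2
\]
form an increasing sequence. Their union $M$ is a group of the kind introduced by Pontryagin \cite{Po}. Fix also a homomorphism $\chi:\ZZ[1/\ell]\to\mu$ with kernel $\ZZ$.

\begin{defn}
The algebra $B$ has basis $\{t^v\mid v\in M\}$ and product
\[
t^{(a,b)}\,t^{(a',b')}=\chi(ab')\,t^{(a+a',\,b+b')}.
\]
\end{defn}

The product is associative because $ab'$ is bilinear. We identify $R$ with the span of the $t^v$, $v\in\ZZ^2$, by $x=t^{(1,0)}$ and $y=t^{(0,1)}$. From now on,
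\[
G=\{(\zeta^\alpha,\zeta^{-1})\mid\zeta\in\mu\}\subset T.
\]
This group is isomorphic to $\mu$. Its proper subgroups are the cyclic groups $G_m$ of order $\ell^m$.

\begin{prop}\label{torus}\quad
\begin{enumerate}\itemsep=0pt
\item[$1.$] $B$ is a domain, and it is a crossed product of $R$ by $G$.
\item[$2.$] Every subalgebra of $B$ containing $R$ has GK dimension $2$.
\item[$3.$] Every curve has a finite stabilizer in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The group $M$ is totally ordered by the lexicographic order. Comparing leading terms, we see that $B$ is a domain. Conjugation by $t^{(a,b)}$ sends $x$ to $\chi(-b)x$ and $y$ to $\chi(a)y$. So it acts on $R$ as the element $(\chi(b),\chi(-a))$ of $T$. This defines a homomorphism $M\to T$ with kernel $\ZZ^2$ and image $G$. For $g\neq1$, take $u_g=t^v$ with $v$ any preimage of $g$.

2. An affine subalgebra of $B$ lies in some $B_{G_m}$. The latter is a finite $R$-module, so its GK dimension is $\GK R=2$ \cite[Proposition 5.5]{KL}.

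3. If the character $x^iy^j$ is trivial on $G$, then $i\alpha=j$, hence $i=j=0$. So $G$ lies in no proper closed subgroup of $T$, and all $G$-orbits are Zariski dense. The stabilizer of a curve is therefore a proper subgroup of $G$.
\end{proof}

\begin{rem}
The algebra $B_{G_m}$ is a quantum torus at a primitive $\ell^m$-th root of unity. Its simple quotients are generalized Clifford algebras, all isomorphic to $M_{\ell^m}(k)$, and they vary in a two-parameter family. On the other hand, $B$ has no non-zero finite-dimensional module, since the support of such a module in $T$ would be finite and $G$-stable. We are looking for a subalgebra of $B$ that keeps a discrete set of the modules of the $B_{G_m}$.
\end{rem}

\section{Critically dense unions of orbits}\label{s2}

An infinite subset of $T$ is \emph{critically dense} if it meets every curve in a finite set \cite{ASZ}. Every infinite part of such a subset is Zariski dense. We shall obtain one by the Galois argument that is classical for torsion points on curves \cite{La}.

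Fix an infinite subfield $K\subset k$, algebraic over the prime field, such that $\mu\cap K$ is finite of order at least $\ell^2$. In characteristic zero, take the field generated by the $\ell^2$-th roots of unity. In positive characteristic, take a finite field $\FF_q$ with $q\equiv1\pmod{\ell^2}$, and let $K$ be the union of the fields $\FF_{q^N}$ with $N$ prime to $\ell$. For these $N$ we have $(q^N-1)/(q-1)\equiv N\not\equiv0\pmod\ell$, so $\mu\cap K=\mu\cap\FF_q$. Let $\overline K$ be the algebraic closure of $K$ in $k$.

\begin{lem}\label{galois}
Let $K'\subset\overline K$ be a finite extension of $K$. There is an integer $b$ such that, for every integer $u\equiv1\pmod{\ell^b}$, some automorphism of $\overline K$ over $K'$ acts on $\mu$ by $\zeta\mapsto\zeta^u$.
\end{lem}

\begin{proof}
Let $\ell^a$ be the order of $\mu\cap K$. The image of $\operatorname{Gal}(\overline K/K)$ in $\operatorname{Aut}\mu=\ZZ_\ell^\times$ is a non-trivial closed subgroup of $1+\ell^a\ZZ_\ell$. Since $a\geq2$, this last group is isomorphic to $\ZZ_\ell$, so the image is open. The image of $\operatorname{Gal}(\overline K/K')$ is closed and of finite index in it, hence open too.
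\end{proof}

\begin{prop}\label{dense}
There are points $p_1,p_2,\dots$ of $T$, lying in distinct $G$-orbits, such that $\Omega=\bigcup_iGp_i$ is critically dense.
\end{prop}

\begin{proof}
List the non-zero elements of $K[x^{\pm1},y^{\pm1}]$ as $f_1,f_2,\dots$. The field $K$ is infinite and $G\cap(K^\times)^2$ is finite. So we can choose successively points $p_i\in(K^\times)^2$, in distinct $G$-orbits, with
\begin{equation}\label{avoid}
f_j(p_i)\neq0\qquad\text{for all }j\leq i.
\end{equation}

Assume that a curve $C$ meets $\Omega$ in an infinite set. Then $C$ is the closure of a set of points with coordinates in $\overline K$. Expanding coefficients in a basis of $k$ over $\overline K$, we see that its ideal is generated by Laurent polynomials over $\overline K$. Hence $C$ is defined over a finite extension $K'$ of $K$. Let $b$ be given by Lemma~\ref{galois}. By Proposition~\ref{torus}, there are $s$ and $h\in G_s$ with $hC\neq C$. Consider a point $z=gp_i\in C$, where $g\in G$ has order $\ell^m$.

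Suppose first that $m\geq b+s$. The element $g^{\ell^{m-s}}$ generates $G_s$, so $g^u=h^{-1}g$ for some $u\equiv1\pmod{\ell^{m-s}}$. The automorphism given by Lemma~\ref{galois} fixes $p_i$, preserves the set of $\overline K$-points of $C$, and sends $z$ to $h^{-1}z$. Thus $z$ belongs to the finite set $C\cap hC$.

There are finitely many $g$ with $m<b+s$. For each of them, the curve $g^{-1}C$ is defined over $\overline K$. Since $\overline K[x^{\pm1},y^{\pm1}]$ is integral over $K[x^{\pm1},y^{\pm1}]$, some $f_j$ vanishes on this curve. By \eqref{avoid}, it contains only finitely many $p_i$. So $C\cap\Omega$ is finite, a contradiction.
\end{proof}

\section{Algebras $A(S)$ and the Noetherian property}\label{s3}

We fix $\Omega$ as in Proposition~\ref{dense}. In this section, $B$ may be \emph{any} crossed product of $R$ by $G$ that is a domain. This freedom will let us pass to the opposite algebra.

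A subset $S\subset\Omega$ is \emph{almost invariant} if the symmetric difference $S\sd gS$ is finite for every $g\in G$.

\begin{defn}
For an almost invariant set $S\subset\Omega$, we put
\begin{equation}\label{Ag}
A(S)=\bigoplus_{g\in G}A_g,\qquad A_g=I(gS\setminus S)\,u_g=u_g\,I(S\setminus g^{-1}S).
\end{equation}
\end{defn}

Since $ghS\setminus S\subset(gS\setminus S)\cup(ghS\setminus gS)$, we have $A_gA_h\subset A_{gh}$. So $A=A(S)$ is a subalgebra of $B$, with $A_1=R$.

\subsection{Point modules}

For $z\in T$, let $N_z=B\otimes_RR/\mk_z$, and denote its canonical generator by $1_z$. The vectors $u_g1_z$ form a basis of $N_z$, and $r\,u_g1_z=r(gz)\,u_g1_z$ for $r\in R$. Thus $N_z$ is the direct sum of one-dimensional weight spaces $N_z[z']$, $z'\in Gz$. We set
\[
N_z^S=\bigoplus_{z'\in Gz\cap S}N_z[z'].
\]

\begin{lem}\label{points}\quad
\begin{enumerate}\itemsep=0pt
\item[$1.$] $N_z^S$ is an $A$-submodule of $N_z$. Each of $N_z^S$ and $N_z/N_z^S$ is simple or zero.
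\item[$2.$] If $F$ is a finite-dimensional $R$-module, then $B\otimes_RF$ has finite length over $A$.
\item[$3.$] An element $b\in B$ lies in $A$ if, and only if, $b1_z\in N_z^S$ for all $z\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By \eqref{Ag}, the space $A_gN_z[z']$ is zero if $z'\in S$ and $gz'\notin S$. In all other cases it equals $N_z[gz']$. It remains to note that submodules are sums of weight spaces.

2. Since $B$ is free over $R$, the module $B\otimes_RF$ has a finite filtration with quotients of the form $N_z$. Apply (1).

3. If $b=\sum r_gu_g$, then $b1_z=\sum r_g(gz)\,u_g1_z$. So the condition says that each $r_g$ vanishes on $gS\setminus S$.
\end{proof}

\subsection{Curve modules}

Let $f\in R$ be irreducible, and let $C$ be the curve it defines.

\begin{lem}\label{curves}
The left $A$-module $B/Bf$ is Noetherian.
\end{lem}

\begin{proof}
Put $Y=B/Bf$. It is the direct sum of the images $Y_g$ of the spaces $Ru_g$. As a left $R$-module, $Y_g$ is the coordinate ring of $gC$. For a curve $C'$ in the orbit of $C$, set
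\[
Y(C')=\bigoplus_{gC=C'}Y_g.
\]
This sum is finite by Proposition~\ref{torus}. So $Y(C')$ is a finitely generated module over the coordinate ring of $C'$, and $u_gY(C)=Y(gC)$.

Let $Y'$ be an $A$-submodule of $Y$. We introduce
\[
P=Y'\cap Y(C),\qquad \overline P=\{v\in Y(C)\mid rv\in P\text{ for some }r\in R\setminus Rf\},\qquad J=I(C\cap\Omega).
\]
The last definition makes sense because $C\cap\Omega$ is finite. We claim that
\begin{equation}\label{sandwich}
BJP\subset AP\subset Y'\subset B\overline P.
\end{equation}

For the first inclusion, take $g\in G$ and put $Z=S\setminus g^{-1}S$. The ring $R/I(Z)$ is a finite product of fields, and $Z\subset\Omega$. Hence
\[
I(Z)+Rf=I(Z\cap C)\supset J.
\]
As $fP=0$, we get $u_gJP\subset u_gI(Z)P=A_gP$.

The second inclusion is clear. For the third, write $v\in Y'$ as a finite sum of elements $v_{C'}\in Y(C')$, and fix one of the curves $C'=gC$ that occur. Choose $r\in R$ that vanishes on the other curves of the sum and on the finite set $S\setminus gS$, but not identically on $C'$. By \eqref{Ag}, we have $u_g^{-1}r\in A$. Therefore
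\[
(g^{-1}\cdot r)\,u_g^{-1}v_{C'}=u_g^{-1}r\,v\in Y'\cap Y(C)=P.
\]
Since $g^{-1}\cdot r\notin Rf$, this gives $v_{C'}\in u_g\overline P$, and \eqref{sandwich} is proved.

Now $J\not\subset Rf$, so $\overline P/JP$ is a finitely generated torsion module over $R/Rf$. It is therefore finite-dimensional. The module $B\overline P/BJP$ is a quotient of $B\otimes_R(\overline P/JP)$, so it has finite length over $A$ by Lemma~\ref{points}. By \eqref{sandwich}, $Y'/AP$ has finite length as well. Since $P$ is finitely generated over $R$, we conclude that $Y'$ is finitely generated over $A$.
\end{proof}

\begin{lem}\label{Af}
The left $A$-module $A/Af$ is Noetherian.
\end{lem}

\begin{proof}
By Lemma~\ref{curves}, it is enough to treat the kernel $(A\cap Bf)/Af$ of the map $A/Af\to B/Bf$. As $B$ is a domain, this kernel is isomorphic to $A'/A$, where $A'=\{b\in B\mid bf\in A\}$. Consider the $A$-linear map
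\[
A'\longrightarrow\bigoplus_{z\in C\cap S}N_z/N_z^S,\qquad b\longmapsto(b1_z)_z.
\]
Its target has finite length, because $C\cap S$ is finite. For $b\in A'$ and $z\in S\setminus C$, we already have $b1_z=f(z)^{-1}\,bf\,1_z\in N_z^S$. By Lemma~\ref{points}(3), the kernel of the map is $A$. So $A'/A$ has finite length.
\end{proof}

\subsection{One-sided ideals}

\begin{lem}\label{meet}
Every non-zero left ideal of $A$ contains a non-zero element of $R$.
\end{lem}

\begin{proof}
Let $a\neq0$ be in the left ideal, and choose a finite subgroup $H$ with $a\in B_H$. Right multiplication by $a$ is an injective endomorphism of the free left $R$-module $B_H$, which has finite rank. Its cokernel is torsion, so $ba\in R\setminus\{0\}$ for some $b\in B_H$. Take $r\neq0$ in $R$ vanishing on the finite set $\bigcup_{h\in H}(hS\setminus S)$. Then $rb\in A$, and $rba$ is the required element.
\end{proof}

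\begin{prop}\label{noeth}
For every almost invariant set $S\subset\Omega$, the algebra $A(S)$ is Noetherian.
\end{prop}

\begin{proof}
For non-zero $r,f\in R$, we have $Af/Arf\simeq A/Ar$. Using Lemma~\ref{Af} and induction on the number of irreducible factors, we find that $A/Ar$ is Noetherian for all non-zero $r\in R$. By Lemma~\ref{meet}, $A$ is left Noetherian.

Denote by $*$ the product of $B^{\mathrm{op}}$, and put $u_g'=u_g^{-1}$. Then $u_g'*r=(g\cdot r)*u_g'$. So $B^{\mathrm{op}}$ is again a domain and a crossed product of $R$ by $G$. The set $S'=\Omega\setminus S$ is almost invariant, and by \eqref{Ag},
\[
A_{g^{-1}}=u_g^{-1}I(S\setminus gS)=I(gS'\setminus S')*u_g'.
\]
Hence $A^{\mathrm{op}}$ is the algebra $A(S')$ formed inside $B^{\mathrm{op}}$. It is left Noetherian by the first part.
\end{proof}

\section{Representations and ideals of $A(S)$}\label{s4}

We return to the algebra $B$ of Section~\ref{s1}. Let $(n_i)$ be as in Theorem~1, and let $\ell^{m_i}$ be the largest power of $\ell$ dividing $n_i$. In the orbit $Gp_i$, choose a set $S_i$ with $n_i$ elements that is a union of $G_{m_i}$-orbits. Since $m_i\to\infty$, a given element of $G$ preserves all but finitely many $S_i$. So $S=\bigcup_iS_i$ is almost invariant. We put
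\[
A=A(S),\qquad L_i=N_{p_i}^S.
\]
By Lemma~\ref{points}, $L_i$ is a simple $A$-module of dimension $n_i$. Its set of weights is $S_i$, so the $L_i$ are pairwise non-isomorphic. For $a=\sum r_gu_g\in A$, the action on weight vectors shows that
\begin{equation}\label{ann}
a\in\Ann L_i\quad\Longleftrightarrow\quad r_g(gz)=0\ \text{ for all }g\in G,\ z\in S_i.
\end{equation}

If $V$ is a finite-dimensional $A$-module and $z\in T$, let $V[z]$ be the space of vectors killed by a power of $\mk_z$. Then $V=\bigoplus_zV[z]$ and $A_gV[z]\subset V[gz]$.

\begin{lem}\label{weights}
If $z\notin S$, then $V[z]=0$. If $z\in S$, then $\mk_zV[z]=0$.
\end{lem}

\begin{proof}
The orbit $Gz$ is infinite and meets $S$ in a finite set. So there is $g\in G$ with $gz\notin S$ and $V[gz]=0$. Then $V[z]$ is killed by
\[
A_{g^{-1}}A_g=I(g^{-1}S\setminus S)\,I(S\setminus g^{-1}S)=I(Z),\qquad Z=S\sd g^{-1}S.
\]
Thus $V[z]$ is a module over $R/I(Z)=\prod_{z'\in Z}R/\mk_{z'}$. It is therefore killed by $\mk_z$, and it is zero unless $z\in Z$. As $gz\notin S$, we have $z\in Z$ exactly when $z\in S$.
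\end{proof}

\begin{prop}\label{fcr}
The algebra $A$ is FCR, and every finite-dimensional $A$-module is a direct sum of modules $L_i$.
\end{prop}

\begin{proof}
By Lemma~\ref{weights}, a finite-dimensional module $V$ is the direct sum of the submodules $V^{(i)}=\bigoplus_{z\in S_i}V[z]$. Since $A/\Ann L_i=\End_k L_i$ by Burnside's theorem, it suffices to prove that $\Ann L_i$ kills $V^{(i)}$.

Let $\sum r_gu_g\in\Ann L_i$, $z\in S_i$ and $g\in G$. If $gz\notin S$, then $(r_gu_g)V[z]\subset V[gz]=0$. If $gz\in S$, the ideals $\mk_{gz}$ and $I(gS\setminus S)$ are comaximal. Both contain $r_g$, the first one by \eqref{ann}, so their product contains $r_g$. Hence
\[
(r_gu_g)V[z]\subset\mk_{gz}A_gV[z]\subset\mk_{gz}V[gz]=0.
\]

Finally, suppose that $\sum r_gu_g$ kills every $L_i$. By \eqref{ann}, $r_g$ vanishes on $gS$. This is an infinite subset of $\Omega$, so it is Zariski dense, and $r_g=0$.
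\end{proof}

\begin{prop}\label{ideals}
The non-zero ideals of $A$ are the finite intersections of the ideals $\Ann L_i$. The algebra $A$ is primitive.
\end{prop}

\begin{proof}
Let $\mathfrak a$ be a non-zero ideal. By Lemma~\ref{meet}, the ideal $J=\mathfrak a\cap R$ is non-zero. Let $W\subset T$ be its zero set. For every $g\in G$,
\[
J\supset A_gJA_{g^{-1}}=I(S\sd gS)\,(g\cdot J).
\]
So $W\setminus gW$ is finite. If $W$ contained a curve $C$, it would contain all the curves $g^{-1}C$. There are infinitely many of them by Proposition~\ref{torus}, which is impossible. Hence $W$ is finite.

The image of $A_g$ in $A/\mathfrak a$ is a finitely generated left $R$-module. It is killed by $J+g\cdot J$, since $(g\cdot J)A_g=A_gJ$. So it is finite-dimensional, and it is zero unless $W\cap gW\neq\emptyset$. The last condition holds for finitely many $g$ only. Thus $A/\mathfrak a$ is finite-dimensional, and Proposition~\ref{fcr} shows that $\mathfrak a$ has the stated form. Conversely, these intersections have finite codimension, so they are non-zero.

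The module $N_{p_1}/L_1$ is simple and infinite-dimensional. Its annihilator cannot have finite codimension, so it is zero.
\end{proof}

Theorem~1 follows from Propositions~\ref{torus}, \ref{noeth}, \ref{fcr} and~\ref{ideals}.

\begin{ex}
Take $k=\CC$, $\ell=2$ and $n_i=2^{i-1}$. We get a complex Noetherian FCR domain of GK dimension $2$ with exactly one simple module in each of the dimensions $1,2,4,8,\dots$, and no other finite-dimensional simple module.
\end{ex}

\begin{rem}
The zero ideal of $A$ is primitive, and it is the intersection of the non-zero prime ideals. So $A$ does not satisfy the Dixmier--Moeglin equivalence. Also, $A$ maps onto matrix algebras of unbounded size. Small has asked whether an affine prime Noetherian algebra of GK dimension $2$ can do so (see \cite{BS}). Our algebra meets all these requirements except the first: it is not affine, because it is contained in no $B_{G_m}$.
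\end{rem}

\section{Algebras $\Ac_w$ and their representations}\label{s5}

From now on, $k$ is an arbitrary field.

\subsection{Words}

Let $w=w_1w_2\cdots$ be an infinite word on a finite alphabet $\Sigma$, and let $\pi_w(n)$ be the number of its factors of length $n$. We assume that $w$ is not ultimately periodic and is \emph{uniformly recurrent}, that is, each factor occurs in all sufficiently long factors. By the Morse--Hedlund theorem, $\pi_w$ is increasing and $\pi_w(n)\geq n+1$ \cite[Chapter 1]{Lo}. We shall also use the following property:
\begin{equation}\label{nopower}
\text{no non-empty word has all its powers among the factors of $w$.}
\end{equation}
Indeed, otherwise uniform recurrence would make each factor of $w$ a factor of one of these powers, and $\pi_w$ would be bounded.

Every prefix of $w$ occurs infinitely often. So we can choose prefixes $W_1,W_2,\dots$, of lengths $h_1,h_2,\dots$, such that
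\[
h_1=2,\qquad h_{m+1}\geq4h_m,\qquad W_m\text{ is a suffix of }W_{m+1}.
\]

\subsection{Construction}

Define finite rooted trees $\Theta_m$ inductively: $\Theta_m$ consists of a root, which is given \emph{level} $m$, joined to the roots of one copy of each of $\Theta_1,\dots,\Theta_{m-1}$. Thus a node of level $m$ has exactly one child of each level $j<m$. If the node $c$ has level $m$, we put $h(c)=h_m$.

Let $V_m$ be the vector space with basis
\[
\{[c,i]\mid c\in\Theta_m,\ 1\leq i\leq h(c)\}.
\]
We think of $[c,1],\dots,[c,h(c)]$ as a segment placed at $c$ and labelled by a prefix of $w$. The numbers $s_m=\dim V_1+\dots+\dim V_m$ satisfy $\dim V_m=h_m+s_{m-1}$ and $s_m=h_m+2s_{m-1}$. By induction,
\begin{equation}\label{sm}
s_m\leq2h_m.
\end{equation}

\begin{defn}
The algebra $\Ac_w\subset\prod_m\End V_m$ is generated by the operators
\begin{gather*}
X[c,i]=[c,i+1],\qquad Y[c,i]=[c,i-1],\qquad D_a[c,i]=\delta_{a,w_i}[c,i]\quad(a\in\Sigma),\\
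Z[c,i]=\delta_{i,h(c)}\sum_{c'\text{ adjacent to }c}[c',1],
\end{gather*}
with the convention $[c,0]=[c,h(c)+1]=0$.
\end{defn}

The elements $\lambda=1-XY$ and $\rho=1-YX$ are the projections onto the left ends and the right ends of the segments, and $Z=\lambda Z\rho$. For $n\geq1$, the element
\[
\lambda_n=(Y^{n-1}X^{n-1}-Y^nX^n)\,\lambda
\]
is the projection onto the left ends of the segments with exactly $n$ vertices. So $\Ac_w$ contains the projection onto the segments of level $m$:
\[
e_m=\sum_{i=0}^{h_m-1}X^i\lambda_{h_m}Y^i.
\]
The $e_m$ are orthogonal idempotents, and they commute with $X$, $Y$ and the $D_a$.

Put $E_m=e_1+\dots+e_m$. Let $\Cc_m\subset\Ac_w$ be the algebra with unit $E_m$ generated by the elements $E_mUE_m$, where $U$ runs over the generators of $\Ac_w$.

\begin{lem}\label{corner}
For every $m\geq1$:
\begin{enumerate}\itemsep=0pt
\item[$1.$] The map $\Ac_w\to\End V_m$ is onto.
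\item[$2.$] The map $\Cc_m\to\End V_1\times\dots\times\End V_m$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
In any $\Theta_n$, the nodes of level $\leq m$ span a forest whose components are copies of trees $\Theta_j$, $j\leq m$. So the $\Cc_m$-module $E_mV_n$ is a direct sum of copies of $V_1,\dots,V_m$, while $\Cc_m$ kills $(1-E_m)V_n$. Hence the map in (2) is injective. Its image is the image of $\Ac_w$. As the $V_j$ have distinct dimensions, (1) for $1,\dots,m$ implies (2) for $m$, by the Chinese remainder theorem.

We prove (1) by induction. Write $V_m=P\oplus V_1\oplus\dots\oplus V_{m-1}$, where $P$ is the span of the segment at the root. The operators $X^i\lambda_{h_m}Y^j$ give the block $\End P$. By (2) for $m-1$, the algebra $\Cc_{m-1}$ gives the blocks $\End V_j$. Finally $Z$ has non-zero components $P\to V_j$ and $V_j\to P$ for each $j<m$. Together these generate $\End V_m$.
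\end{proof}

\begin{rem}
The inclusion of $\Cc_m$ in $\Cc_{m+1}$ keeps the old matrix blocks and places one copy of each in the new block. The same pattern defines the just-infinite AF-algebra of Grigorchuk, Musat and R{\o}rdam \cite{GMR}.
\end{rem}

\subsection{Representations}

\begin{prop}\label{fcrw}
The algebra $\Ac_w$ is FCR, and its finite-dimensional simple modules are the $V_m$.
\end{prop}

\begin{proof}
The modules $V_m$ separate the elements of $\Ac_w$ by definition. Let $V$ be any finite-dimensional module. There is an $m$ such that $e_jV=0$ for all $j>m$. We shall prove that $V'=(1-E_m)V$ is zero. Then $\Ac_w$ and $\Cc_m$ have the same image in $\End V$. Moreover each generator $U$ acts as $E_mUE_m$ on $V$ and on $V_1,\dots,V_m$. So $V$ is a direct sum of copies of these modules by Lemma~\ref{corner}.

The space $V'$ is stable under $X$, $Y$ and the $D_a$. It is killed by all $e_j$, hence by all $\lambda_n$. So $Y^nX^n\lambda=\lambda$ on $V'$, for every $n$. The elements $X^n\lambda Y^n$ are orthogonal idempotents, and one of them must vanish on $V$. For this $n$, we have on $V'$:
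\[
\lambda=Y^nX^n\lambda=Y^n(X^n\lambda Y^n)X^n=0.
\]
Thus $XY=1$ on $V'$, and $X$ and $Y$ are inverse to each other there.

The elements $D_{a,i}=Y^iD_aX^i$, $i\geq0$, are commuting idempotents. For fixed $i$, they are orthogonal, and their sum is $1$ on $V'$. So $V'$ is a direct sum of joint eigenspaces. Each is indexed by a sequence $(a_i)_{i\geq0}$ of letters, in such a way that $D_{a_i,i}$ acts on it by $1$. On $V'$ we have $D_{a,i}X=XD_{a,i+1}$. Hence the finite set of sequences that occur is stable under the shift. If $V'\neq0$, it contains a periodic sequence $(a_i)$. But the product $D_{a_0,0}D_{a_1,1}\cdots D_{a_n,n}$ is zero in $\Ac_w$ unless $a_0a_1\cdots a_n$ is a factor of $w$. This contradicts \eqref{nopower}.
\end{proof}

\begin{prop}\label{prime}
A non-zero element of $\Ac_w$ acts non-trivially on all but finitely many $V_m$. Consequently, $\Ac_w$ is prime.
\end{prop}

\begin{proof}
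Let $a$ be a combination of monomials of length $\leq r$ in the generators, acting non-trivially on $V_j$. Take $m>j$ with $h_m>r$, and consider the summand $V_j$ of $V_m=P\oplus V_1\oplus\dots\oplus V_{m-1}$. Apply the generators one at a time to a basis vector of this summand. A term that leaves $V_j$ arrives at the left end of the root segment. It can leave that segment only from the right end, so it cannot come back to $V_j$ within $r$ steps. Therefore the diagonal block of $a$ on the summand $V_j$ is the action of $a$ on the module $V_j$, which is non-zero.

It follows that any two non-zero elements $a$, $b$ act non-trivially on a common $V_m$. By Lemma~\ref{corner}, $a\Ac_wb\neq0$.
\end{proof}

\section{Growth of $\Ac_w$}\label{s6}

Let $\Vc$ be the span of $1$, $X$, $Y$, $Z$ and the $D_a$.

\begin{prop}\label{growth}
For all $r\geq1$,
\[
\dim\Vc^{4r}\geq r\,\pi_w(r)\qquad\text{and}\qquad\dim\Vc^r\leq3r\,\pi_w(2r+1)+44r^2.
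\]
\end{prop}

\begin{proof}
To a factor $a_1\cdots a_n$ of $w$, associate the non-zero operator $D_{a_n}X\cdots XD_{a_2}XD_{a_1}\in\Vc^{2n}$. For different $n$, these operators shift the positions by different amounts. For a given $n$, they are non-zero on disjoint sets of basis vectors. So they are linearly independent, and the factors with $r<n\leq2r$ give the first inequality.

For the second one, let $m$ be the largest integer with $h_m\leq2r$. Put $E=E_m$, $F=1-E$ and $\Cc=\Cc_m$. By \eqref{sm}, $s_m\leq4r$. Call a segment \emph{long} if its level exceeds $m$. The label of a long segment begins with $W_{m+1}$ and ends with $W_{m+1}$, and $h_{m+1}\geq2r+1$.

\smallskip
\emph{Monomials without $Z$.} Such a monomial of length $\leq r$ acts by
\[
[c,i]\mapsto\varepsilon(c,i)\,[c,i+n],\qquad|n|\leq r.
\]
The coefficient $\varepsilon(c,i)\in\{0,1\}$ depends only on the pattern of labels at the positions $i-r,\dots,i+r$, where positions outside the segment are marked by a blank. The long segments give at most $\pi_w(2r+1)$ patterns without blanks, and at most $2r$ patterns with blanks. The other segments give at most $s_m$ patterns. So these monomials span a space of dimension at most
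\[
(2r+1)\big(\pi_w(2r+1)+6r\big)\leq3r\,\pi_w(2r+1)+18r^2.
\]

\emph{Monomials containing $Z$.} Write such a monomial of length $\leq r$ as $UQU'$, where
\[
Q=ZU_1Z\cdots U_nZ,\qquad n\geq0,
\]
and $U$, $U'$, $U_1,\dots,U_n$ are monomials without $Z$ of length $<r$. Since $Z=\lambda Z\rho$, we may replace $U_j$ by $\rho U_j\lambda$. This operator vanishes on the long segments, so it belongs to $\Cc$. It follows that
\[
EQE\in\Cc,\qquad FQE\in FZ\Cc,\qquad EQF\in\Cc ZF,\qquad FQF\in kFZF+FZ\Cc ZF.
\]
Also $UE$ and $EU'$ belong to $\Cc$. All long segments have the same labels near their left ends, so $UF\lambda$ is either $0$ or $X^iF\lambda$ with $0\leq i<r$. They also have the same labels near their right ends, so $\rho FU'$ is either $0$ or $\rho FX^j$ with $0\leq j<r$. Hence $UQU'$ lies in
\begin{equation}\label{span}
\Cc+\sum_{i<r}X^iFZ\Cc+\sum_{j<r}\Cc ZFX^j+\sum_{i,j<r}X^i\big(kFZF+FZ\Cc ZF\big)X^j.
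\end{equation}

It remains to bound these spaces. By Lemma~\ref{corner}, an element $\gamma\in\Cc$ is a tuple $(\gamma_1,\dots,\gamma_m)$ with $\gamma_j\in\End V_j$, so $\dim\Cc\leq s_m^2$. Let $v_j\in V_j$ be the left end of the root segment. Let $\varphi_j\in V_j^*$ be the coordinate at the right end of the same segment. Then $FZ\gamma$ depends only on the linear forms $\varphi_j\gamma_j$, and $\gamma ZF$ depends only on the vectors $\gamma_jv_j$. So $FZ\Cc$ and $\Cc ZF$ have dimension at most $s_m$.

A node of level $>m$ has exactly one child of each level $j\leq m$. Therefore $FZ\gamma ZF$ sends the right end of each long segment to its left end, multiplied by the same scalar $\sum_{j\leq m}\varphi_j(\gamma_jv_j)$, and it kills the other basis vectors. Thus $\dim FZ\Cc ZF\leq1$.

The space \eqref{span} has dimension at most $s_m^2+2rs_m+2r^2\leq26r^2$, which completes the proof.
\end{proof}

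Since $\pi_w$ is increasing and $\pi_w(n)>n$, we deduce:

\begin{cor}\label{gk}
One has
\[
\GK\Ac_w=1+\limsup_{n\to\infty}\frac{\log\pi_w(n)}{\log n}.
\]
If $\pi_w(n)=O(n)$, then $\Ac_w$ has quadratic growth.
\end{cor}

\begin{proof}[Proof of Theorem $2$]
By Propositions~\ref{fcrw} and~\ref{prime}, $\Ac_w$ is an affine prime FCR algebra. For $d=2$, take the Fibonacci word. It is uniformly recurrent, with $\pi_w(n)=n+1$ \cite[Chapter 2]{Lo}.

In general, for each $\beta\in[1,\infty]$ there is a Toeplitz subshift whose complexity function $\pi$ satisfies $\lim\log\pi(n)/\log n=\beta$ (\cite[Proposition 4.79]{Ku}, see also \cite{Ne}). Such a subshift is infinite and minimal. The right half $w$ of any of its points is then uniformly recurrent, is not ultimately periodic, and has $\pi_w=\pi$. Take $\beta=d-1$ and apply Corollary~\ref{gk}.
\end{proof}

\begin{rem}
The algebra $\Ac_w$ contains infinitely many non-zero orthogonal idempotents, so it is not Noetherian.
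\end{rem}

\begin{rem}\label{grig}
Assume that $\chr k\neq2$, and let $\mathfrak A$ be the tree enveloping algebra of the Grigorchuk group $\Gamma$. It is a quotient of $k\Gamma$ that embeds in an inverse limit of finite-dimensional algebras, and it is prime of quadratic growth \cite{Ba}. Since $\Gamma$ is a finitely generated $2$-group, its linear images are finite $2$-groups. By Maschke's theorem, $\mathfrak A$ is FCR. In characteristic $2$, the algebra $\mathfrak A$ is graded \cite{Ba} and is not FCR.
\end{rem}

\appendix
\section{Appendix}

We prove here the lower bound in Theorem~3. The proof relies on the following published results.

\begin{itemize}\itemsep=0pt
\item An algebra of GK dimension $<2$ has GK dimension $0$ or $1$ (Bergman, see \cite[Chapter 2]{KL}).
\item A semiprime affine algebra of GK dimension $1$ is Noetherian and is a finite module over its center. In particular it is a PI algebra \cite{SSW}.
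\item A Noetherian PI ring has only finitely many idempotent ideals \cite{RS}.
\item If a prime Goldie ring has quotient ring $M_n(D)$, with $D$ a division ring, then for a suitable choice of matrix units it contains $M_n(O)$, where $O$ is an order of $D$, possibly without unit (Faith--Utumi, see \cite[\S 3.2]{McR}).
\end{itemize}

\begin{prop}\label{lower}
Let $A$ be an FCR algebra with $\GK A<2$. Assume either that $A$ is affine, or that $A$ is Noetherian and $k$ is algebraically closed. Then $A$ is finite-dimensional.
\end{prop}

\begin{proof}
The algebra $A$ is a subdirect product of simple algebras, so it is semiprime. We first check that it is Noetherian and PI. In the affine case, this follows from the first two results above.

In the second case, let $\mathfrak p$ be one of the finitely many minimal primes of $A$. Let $M_n(D)$ be the quotient ring of $A/\mathfrak p$, and take $O\subset D$ as above. The subalgebra of $D$ generated by $O$ is a domain of GK dimension $\leq1$. Each of its affine subalgebras is either $k$ or an order in a division algebra of finite dimension over the function field of a curve. By Tsen's theorem, they are all commutative. So $D$ is a field. Thus every $A/\mathfrak p$ is PI, and so is $A$.

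Now let $\mathfrak a$ be an ideal of finite codimension. As $A$ is Noetherian, $A/\mathfrak a^2$ is finite-dimensional. It is then semisimple, so $\mathfrak a=\mathfrak a^2$. Hence there are only finitely many such ideals. Their intersection is zero, so $A$ is finite-dimensional.
\end{proof}

Theorem~3 results from Proposition~\ref{lower} and Theorems~1 and~2.

\end{document}
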